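\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathbb{D}}
\newcommand{\oD}{\overline{\mathbb{D}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\B}{\mathbb{B}^{k-2}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dive}{div}
\renewcommand{\qedsymbol}{$\diamondsuit$}

\begin{document}

\title[Min-max free boundary disks]{Min-Max Free Boundary Disks from an $L^1$ Bound on the Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

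\begin{abstract}
We give a short proof of the theorem of Laurain--Petrides and Lin--Sun--Zhou that the width of a class of sweepouts by disks is realised by a bubble tree of free boundary minimal disks and minimal spheres. A single gradient step takes the place of harmonic replacement. Compactness, the energy identity and regularity all come from one elementary inequality, which bounds the area of a map of the plane by the square of the $L^1$ norm of its Laplacian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Min-max arguments produce minimal surfaces which cannot be reached by minimization, and in applications one needs to know that their area is exactly the min-max value. For surfaces parametrized by the sphere, existence goes back to Sacks and Uhlenbeck \cite{SU}. Colding and Minicozzi \cite{CM} proved a more precise statement: all the almost maximal slices of a well chosen minimizing sequence converge, without loss of area, to unions of minimal spheres. For disks with free boundary, existence is due to Struwe \cite{St1} in $\R^3$ and to Fraser \cite{F} in general. The precise statement was obtained independently by Laurain and Petrides \cite{LP} and by Lin, Sun and Zhou \cite{LSZ}. Our purpose is to give a simpler proof of it.\\

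We use the setting of \cite{LP}. Let $N$ be a smooth closed Riemannian manifold, isometrically embedded in $\R^p$, and let $M\subset N$ be a closed connected submanifold. The set of admissible disks
$$\A=\{u\in W^{1,2}(\D,N)\cap C^0(\oD,N)\;;\;u(\partial\D)\subset M\}$$
carries the topology of the conformally invariant norm
$$\|u\|=\|u\|_{L^\infty}+\|\nabla u\|_{L^2}.$$
Fix $k\geq2$, $t_0\in\partial\B$ and $m_0\in M$. A \emph{sweepout} is a continuous map $\sigma:\B\to\A$ such that $\sigma_t$ is constant for $t\in\partial\B$ and $\sigma_{t_0}=m_0$. For $k=2$ it is just an element of $\A$. We write
$$J(\nabla u)=|\partial_1u\wedge\partial_2u|,\qquad \Area(u)=\int J(\nabla u),\qquad E(u)=\frac12\int|\nabla u|^2.$$
Thus $2J(\nabla u)\leq|\nabla u|^2$, with equality where $u$ is weakly conformal. The \emph{width} of a homotopy class $\omega$ of sweepouts is
$$W=W(N,M,\omega)=\inf_{\sigma\in\omega}\max_{t\in\B}\Area(\sigma_t).$$
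By a \emph{minimal sphere} we mean a smooth weakly conformal harmonic map $\Sp\to N$. A \emph{free boundary minimal disk} is a smooth weakly conformal harmonic map $\theta:\oD\to N$ such that $\theta\in M$ and $\partial_\nu\theta\perp T_\theta M$ on $\partial\D$. Branch points are allowed.

\begin{theo}[\cite{LP}, \cite{LSZ}]\label{main0}
If $W(N,M,\omega)>0$, then $\omega$ contains a minimizing sequence $\sigma^n$ with the following property. Whenever $\Area(\sigma^n_{t_n})\to W$, a subsequence of $\sigma^n_{t_n}$ converges, in the sense of $W^{1,2}$-bubble convergence, to finitely many free boundary minimal disks $\theta_i$ and minimal spheres $\omega_j$, and
$$W=\sum_i\Area(\theta_i)+\sum_j\Area(\omega_j).$$
\end{theo}

The convergence is described in Theorem \ref{main}, which is the full statement of \cite[Theorem 2.1]{LP}.\\

The known obstacle is that Palais--Smale sequences for $E$ may lose energy in necks, as Parker showed \cite{Par}. Two ways around it have been developed. One is to perturb the functional, as in \cite{SU,St1,F}. The energy identity then needs a further argument, see Lamm \cite{La}. The other is to improve the sweepouts by harmonic replacement, see Jost \cite{J} and \cite{CM}. This is the method of \cite{LP,LSZ}, and it remains the method of later work such as \cite{Su,CZ}. In the free boundary case it requires $\eps$-regularity, convexity of the energy near small harmonic maps, continuity of the replacement up to the corners of a half disk, comparison of successive replacements, and an analysis of almost harmonic maps on long necks.

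None of these steps is used here. As observed in \cite{CM}, almost maximal slices are almost conformal. We show that \emph{almost conformal} Palais--Smale sequences do not lose energy, so that the most naive deformation is sufficient. The reason is the following inequality.

\begin{theo}\label{jac}
Let $v\in W^{1,2}_{loc}(\R^2,\R^q)$ satisfy $\nabla v\in L^2(\R^2)$, and assume that $\Delta v$ is a finite measure. Then
$$\Area(v)\leq\frac18\big(|\Delta v|(\R^2)\big)^2.$$
\end{theo}

If $v$ is conformal and $|\Delta v|\leq C|\nabla v|^2$, this gives $E(v)\leq C'E(v)^2$. The point is that the argument tolerates exactly the errors which a min-max sequence carries, and that it can be localized.

For conformal immersions, Theorem \ref{jac} is a form of the isoperimetric inequality of Allard \cite{Al} and Michael--Simon \cite{MS}. We have not found the version for arbitrary maps in the literature. Different determinant bounds for planar fields whose divergence is a measure are used by De Philippis and Pigati \cite{DP}. The change of variables in our proof is the one with which Passare \cite{Pas} computes the area of the amoeba of a line. That conformality can replace the structure of the equation in regularity theory is an idea of Gr\"uter \cite{G}. We also borrow the pseudo-gradients of Palais \cite{Pal}, a variant of the reflection used by Scheven \cite{Sch}, the concentration-compactness dichotomy of Lions \cite{Li}, and the method of subtracting bubbles of Brezis--Coron \cite{BC} and Struwe \cite{St2}. The reduction from area to energy follows \cite{CM,LP}. All these arguments are written out below. Apart from textbook analysis and topology, the only result we quote is the Riemann mapping theorem for variable metrics.\\

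Organization of the paper: Section 2 contains the full statement and an outline. In Section 3 we prove Theorem \ref{jac} and its local form. Section 4 deals with the deformation of sweepouts, and Section 5 with the energy identity. The proof is assembled in Section 6. The appendix gives the regularity of the limits.

\section{Main theorem and sketch of the proof}

We identify $\R^2$ with $\C$ and $\Sp$ with $\C\cup\{\infty\}$. For $b\in\C$ and $\nu>0$, let $\psi_{b,\nu}(z)=b+\nu z$. For $a\in\partial\D$, the map $\phi_a(z)=i\frac{a-z}{a+z}$ sends $\D$ onto the upper half-plane, so that
$$\gamma_{a,\lambda}(z)=\phi_a^{-1}(\lambda\phi_1(z)),\qquad\lambda>0,$$
is a conformal automorphism of $\D$. Two sequences $(b_n,\nu_n)$ and $(b_n',\nu_n')$ of centers and scales are \emph{separated} if
$$\frac{|b_n-b_n'|}{\nu_n+\nu_n'}+\frac{\nu_n}{\nu_n'}+\frac{\nu_n'}{\nu_n}\to+\infty.$$

\begin{theo}\label{main}
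A homotopy class of sweepouts with positive width exists if and only if $\pi_k(N,M)\neq0$. Every such class contains a sequence $\sigma^n$, with $\max_tE(\sigma^n_t)\to W$, which has the following property. If $u_n=\sigma^n_{t_n}$ satisfies $\Area(u_n)\to W$, then along a subsequence there are $r,s\geq0$ and
\begin{itemize}
\item a free boundary minimal disk $u_\infty$, possibly constant,
\item nonconstant free boundary minimal disks $\theta_1,\dots,\theta_r$, with centers $a_i^n\in\partial\D$ and scales $\lambda_i^n\to0$,
\item nonconstant minimal spheres $\omega_1,\dots,\omega_s$, with centers $b_j^n\in\D$ and scales $\nu_j^n\to0$, where $(1-|b_j^n|)/\nu_j^n\to+\infty$,
\end{itemize}
such that the centers converge, the $r+s$ sequences of centers and scales are pairwise separated, and, with $\gamma_i^n=\gamma_{a_i^n,\lambda_i^n}$ and $\psi_j^n=\psi_{b_j^n,\nu_j^n}$:
\begin{enumerate}[(i)]
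\item $u_n\to u_\infty$ in $W^{1,2}_{loc}(\oD\setminus\{a_1^\infty,\dots,a_r^\infty,b_1^\infty,\dots,b_s^\infty\})$;
\item $u_n\circ\gamma_i^n\to\theta_i$ in $W^{1,2}_{loc}$ on $\oD$ minus a finite set, and $u_n\circ\psi_j^n\to\omega_j$ in $W^{1,2}_{loc}$ on $\C$ minus a finite set;
\item $\nabla\big(u_n-u_\infty-\sum_i\theta_i\circ(\gamma_i^n)^{-1}-\sum_j\omega_j\circ(\psi_j^n)^{-1}\big)\to0$ in $L^2(\D)$;
\item $W=\lim E(u_n)=E(u_\infty)+\sum_iE(\theta_i)+\sum_jE(\omega_j)$.
\end{enumerate}
\end{theo}

Energy and area agree on weakly conformal maps. Hence Theorem \ref{main0} follows, with $u_\infty$ counted among the disks. The proof has four steps.

\medskip
\textit{STEP 0: Area and energy.} After smoothing and reparametrizing, $W$ is also the min-max value of $E$ (Proposition \ref{WE}).

\medskip
\textit{STEP 1: One gradient step.} We move each slice once in a direction of almost steepest descent for the norm $\|\cdot\|$. A slice which is still almost maximal afterwards is almost critical (Proposition \ref{step}).

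\medskip
\textit{STEP 2: Removing the boundary.} In suitable coordinates, each component of a critical map satisfies a Neumann or a Dirichlet condition. Even and odd reflection turn almost maximal slices into maps $v:\Sp\to\R^{2p}$ which satisfy
\begin{equation}\label{model}
|\Delta v|\leq\Lambda|\nabla v|^2,\qquad|\nabla v|^2\leq\Lambda J(\nabla v)
\end{equation}
up to small errors (Lemma \ref{double}). The manifolds $N$ and $M$ play no role in \eqref{model}.

\medskip
\textit{STEP 3: Subtracting bubbles.} By the local form of Theorem \ref{jac}, approximate solutions of \eqref{model} converge strongly away from finitely many points. They remain approximate solutions when their weak limit is subtracted. We can therefore remove bubbles one at a time until no energy is left (Theorem \ref{decomp}), and necks never have to be examined.

\section{Proof of Theorem \ref{jac}}

Let $K(x)=\frac{x}{2\pi|x|^2}$ be the gradient of the fundamental solution of $\Delta$. For $0<\rho\leq\infty$ we split it as $K=K_\rho+K^\rho$, where
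$$K_\rho(x)=\Big(1-\frac{|x|^2}{\rho^2}\Big)_+K(x),\qquad K^\rho(x)=\frac{x}{2\pi\max(|x|,\rho)^2}.$$
In particular $K_\infty=K$ and $K^\infty=0$. The open $\rho$-neighborhood of a set $A$ is denoted by $A_\rho$.

\begin{lem}\label{kernel}
For every finite $\R^q$-valued measure $\mu$ on $\C$, every Borel set $A\subset\C$ and every $0<\rho\leq\infty$,
$$\int_AJ(K_\rho*\mu)\,dx\leq\frac18\int_{A_\rho}|\mu|(B(y,2\rho))\,d|\mu|(y).$$
\end{lem}

\begin{proof}
Let $D(x,y,y')=|\det(K(x-y),K(x-y'))|$, which vanishes if $y=y'$. For $y\neq y'$, let $\alpha(x)$ and $\alpha'(x)$ be the angles at $y$ and $y'$ of the triangle $yy'x$. Up to sign, $\nabla\alpha$ and $\nabla\alpha'$ are $2\pi K(x-y)$ and $2\pi K(x-y')$ turned by a right angle. So $4\pi^2D$ is the absolute Jacobian of $x\mapsto(\alpha,\alpha')$. This map sends each of the two half-planes bounded by the line $yy'$ diffeomorphically onto $\{\alpha,\alpha'>0,\ \alpha+\alpha'<\pi\}$, which has area $\pi^2/2$. Hence
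\begin{equation}\label{quarter}
\int_\C D(x,y,y')\,dx=\frac14.
\end{equation}
Write $\mu=h|\mu|$ with $|h|=1$, and $K_\rho*\mu=(\xi_1,\xi_2)$. For almost every $x$, antisymmetry of the wedge product gives
$$\xi_1\wedge\xi_2=\frac12\iint\det\big(K_\rho(x-y),K_\rho(x-y')\big)\,h(y)\wedge h(y')\,d|\mu|(y)\,d|\mu|(y').$$
The integrand has norm at most $D(x,y,y')$. For $x\in A$, it vanishes unless $y\in A_\rho$ and $|y-y'|<2\rho$. Integrate over $A$ and use \eqref{quarter}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jac}]
Let $\nabla v\in L^2(\C)$, and suppose that $\Delta v=\mu+\dive G$, where $\mu$ is a finite measure and $G\in L^2$ is curl free. Then
\begin{equation}\label{rep}
\nabla v=K*\mu+G.
\end{equation}
Indeed, the difference of the two sides is curl free and divergence free, hence harmonic. It lies in $L^1+L^2+L^3$ because $K\in L^1+L^3$, so it vanishes by the mean value property. The theorem is now Lemma \ref{kernel} with $G=0$, $A=\C$ and $\rho=\infty$.
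\end{proof}

We next allow errors in \eqref{model}. Fix $\Lambda\geq1$ and set $Q(\xi)=(|\xi|^2-\Lambda J(\xi))_+$ for $\xi\in(\R^q)^2$. Expanding the wedge product, we get
\begin{equation}\label{alg}
|J(\xi+\zeta)-J(\xi)|\leq|\xi||\zeta|+\tfrac12|\zeta|^2,\qquad|Q(\xi+\zeta)-Q(\xi)|\leq C(|\xi|+|\zeta|)|\zeta|.
\end{equation}

\begin{defi}
The \emph{defect} $\delta(v)$ of $v\in W^{1,2}(\Sp,\R^q)$ is the least $\delta\geq0$ such that
\begin{align}
\Big|\int\nabla v\cdot\nabla\varphi\Big|&\leq\Lambda\int|\nabla v|^2|\varphi|+\delta\|\varphi\|\quad\text{for all }\varphi\in C^\infty(\Sp,\R^q),\label{D1}\\
\int Q(\nabla v)&\leq\delta.\label{D2}
\end{align}
\end{defi}

The defect depends only on $\nabla v$, and it is invariant under M\"obius transformations. We compute in the chart $\C$, and we call $e=|\nabla v|^2dx$ the energy measure of $v$. The following estimate is the source of all the compactness and regularity in this paper.

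\begin{prop}\label{basic}
Let $\delta=\delta(v)\leq1$. Then $\nabla v=K*\mu+G$ on $\C$, where $\|G\|_{L^2}\leq\delta$ and $|\mu|\leq\Lambda e+\beta$ for a positive measure $\beta$ of mass at most $\delta$. Moreover, for every Borel set $A\subset\C$ and every $0<\rho\leq\infty$,
\begin{equation}\label{key}
e(A)\leq C_0\Big(e(A_\rho)\sup_{y\in A_\rho}e(B(y,2\rho))+\int_A|K^\rho*\mu|^2+(1+e(\C))\,\delta\Big),
\end{equation}
where $C_0$ depends only on $\Lambda$.
\end{prop}

\begin{proof}
On $C_c^\infty(\C,\R^q)$, the form $\varphi\mapsto\int\nabla v\cdot\nabla\varphi$ is dominated by the sum of the three seminorms $\Lambda\int|\varphi|\,de$, $\delta\|\varphi\|_{L^\infty}$ and $\delta\|\nabla\varphi\|_{L^2}$. By the Hahn--Banach theorem it is a sum of three forms, each dominated by one of them. The first two are measures. The third is $\int G\cdot\nabla\varphi$, with $G$ in the $L^2$ closure of the gradients. Thus $\Delta v=\mu+\dive G$ with the stated bounds, and \eqref{rep} applies.

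Write $\nabla v=K_\rho*\mu+\zeta$, with $\zeta=K^\rho*\mu+G$. By \eqref{alg},
$$|\nabla v|^2\leq Q(\nabla v)+\Lambda J(\nabla v)\leq Q(\nabla v)+\Lambda J(K_\rho*\mu)+\Lambda|\nabla v||\zeta|+\tfrac\Lambda2|\zeta|^2,$$
and so
$$|\nabla v|^2\leq2Q(\nabla v)+2\Lambda J(K_\rho*\mu)+2\Lambda^2|\zeta|^2.$$
Integrate over $A$ and apply \eqref{D2} and Lemma \ref{kernel}. In the double integral of that lemma, the terms involving $\beta$ contribute at most $2\Lambda e(\C)\delta+\delta^2$.
\end{proof}

\section{Deformation of sweepouts and energy decreasing map}

Fix $d>0$ and a smooth compactly supported map $P:\R^p\to\R^p$ which is the nearest point projection onto $M$ on $\{\dist(\cdot,M)<d\}$. We take $d$ so small that the nearest point projection $\pi_N$ onto $N$ is smooth on $\{\dist(\cdot,N)<2d\}$.

\subsection{Smoothing and reparametrization}

Let $\mathcal C$ be the space of continuous maps $(\oD,\partial\D)\to(N,M)$ with the uniform topology. Fix $\kappa\in C_c^\infty(\D)$ with $\kappa\geq0$ and $\int\kappa=1$. Let $\mathcal H(g)$ denote the harmonic extension of $g|_{\partial\D}$. For $u\in\mathcal C$ and $0\leq\eta\leq1$, set
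$$u_\eta(z)=\int_\D\kappa(w)\,u((1-\eta)z+\eta w)\,dw,\qquad T_\eta u=\pi_N\big(u_\eta+\mathcal H(P\circ u_\eta-u_\eta)\big).$$
We regard $T_\eta u$ as defined when
\begin{equation}\label{near}
\dist(u_\eta,N)<d\ \text{ on }\oD,\qquad\dist(u_\eta,M)<d\ \text{ on }\partial\D.
\end{equation}
In that case the harmonic term is smaller than $d$ by the maximum principle, and $T_\eta u=P\circ u_\eta$ on $\partial\D$. So $T_\eta u\in\mathcal C$. Note that $T_0u=u$, that $T_1u$ is constant, and that $T_\eta$ fixes the constant maps.

\begin{lem}\label{smooth}
\begin{enumerate}[(a)]
\item Where it is defined, $(\eta,u)\mapsto T_\eta u$ is continuous from $[0,1]\times\mathcal C$ to $\mathcal C$ and from $[0,1]\times\A$ to $\A$. For $\eta>0$, $T_\eta$ is continuous from $\mathcal C$ to $C^\infty(\oD)$.
\item On a compact subset of $\mathcal C$, $T_\eta$ is defined for all small $\eta$.
\item There is $\eps_1>0$ such that $T_\eta u$ is defined for all $\eta\in[0,1]$ if $u\in\A$ and $E(u)\leq\eps_1$.
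\end{enumerate}
\end{lem}

\begin{proof}
The linear map $u\mapsto u_\eta$ is an average of compositions with conformal embeddings of $\D$ into itself. Hence it increases neither $\|u\|_{L^\infty}$ nor $\|\nabla u\|_{L^2}$. It depends continuously on $\eta$ for smooth $u$, so by density it is jointly continuous on $C^0$ and on $C^0\cap W^{1,2}$. For $\eta>0$ it has a smooth kernel. Finally, $\mathcal H$ and composition with smooth maps are continuous on $C^0$, on $C^0\cap W^{1,2}$ and on $C^\infty(\oD)$. This gives (a) and (b).

For (c), let $\eta>0$ and $z\in\oD$. The convex set $\Omega=\D\cap B(z,2\eta)$ contains $B((1-\eta)z,\eta)$, so it is uniformly bi-Lipschitz to a disk of radius $\eta$. The value $u_\eta(z)$ is an average of $u$ over $\Omega$ with a weight at most $C\eta^{-2}$. The Poincar\'e and trace inequalities give
$$\eta^{-2}\int_\Omega|u-u_\eta(z)|^2+\eta^{-1}\int_{\partial\Omega}|u-u_\eta(z)|^2\leq CE(u).$$
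If $z\in\partial\D$, then $\partial\Omega$ contains an arc of $\partial\D$ of length at least $\eta$. So both distances in \eqref{near} are at most $C\sqrt{E(u)}$.
\end{proof}

We shall use the Riemann mapping theorem for variable metrics of Ahlfors and Bers \cite{AB}, in the smooth form of Earle and Schatz \cite{ES}: \emph{for each smooth Riemannian metric $g$ on $\oD$, there is a unique orientation preserving diffeomorphism $h_g$ of $\oD$ which fixes $1,i,-1$ and for which $h_g^*g$ is conformal to $|dz|^2$; the map $g\mapsto h_g$ is continuous for the $C^\infty$ topologies.}

\begin{prop}\label{WE}
For every class $\omega$, we have $W(N,M,\omega)=\inf_{\sigma\in\omega}\max_tE(\sigma_t)$.
\end{prop}

\begin{proof}
Since $\Area\leq E$, only one inequality needs proof. Let $\sigma\in\omega$. For small $\eta$, the sweepout $T_\eta\sigma$ lies in $\omega$, and $\Area(T_\eta\sigma_t)\to\Area(\sigma_t)$ uniformly in $t$ as $\eta\to0$. We may therefore assume that $t\mapsto\sigma_t$ is continuous into $C^\infty(\oD)$.

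For $\eps>0$ and $0\leq\tau\leq1$, let $g(t,\tau)=\tau\,\sigma_t^*g_N+\eps|dz|^2$, where $g_N$ is the metric of $N$. Then $\sigma_t\circ h_{g(t,\tau)}$ is a homotopy of sweepouts which starts at $\sigma$. For $g=g(t,1)$ we have $|d\sigma_t|_g^2\leq2$, so by conformal invariance
$$E(\sigma_t\circ h_g)=\frac12\int_\D|d\sigma_t|_g^2\,dA_g\leq\int_\D dA_g=\int_\D\big(J(\nabla\sigma_t)^2+\eps|\nabla\sigma_t|^2+\eps^2\big)^{1/2}.$$
As $\eps\to0$, the right side tends to $\Area(\sigma_t)$ uniformly in $t$.
\end{proof}

\subsection{The gradient step}

Consider the embedding
$$f=(f_1,\dots,f_{2p}):N\to\R^p\times\R^p,\qquad f(y)=(P(y),\,y-P(y)).$$
It has the linear left inverse $\Pi(y',y'')=y'+y''$. Let $X_i$ be the gradient of $f_i$ on $N$. At $y\in M$, the differential $dP_y$ is the orthogonal projection onto $T_yM$. Therefore
\begin{equation}\label{split}
X_i\text{ is tangent to }M\text{ for }i\leq p,\qquad f_i=0\text{ on }M\text{ for }i>p.
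\end{equation}
Accordingly, we use the space of test functions
$$\Y=\{\varphi\in W^{1,2}\cap C^0(\oD,\R^{2p})\;;\;\varphi_i=0\text{ on }\partial\D\text{ for }i>p\}$$
with the norm $\|\cdot\|$. For $c\in\R^{2p}$, let $\Phi(c,\cdot):N\to N$ be the time one flow of $\sum c_iX_i$. By \eqref{split}, $\Phi(\varphi,u)\in\A$ whenever $\varphi\in\Y$ and $u\in\A$. The first variation of the energy along these deformations is
\begin{equation}\label{L}
L_u(\varphi)=\int_\D\nabla u\cdot\nabla\Big(\sum_i\varphi_iX_i(u)\Big)=\int_\D\nabla(f\circ u)\cdot\nabla\varphi+\varphi\cdot H(u),
\end{equation}
where $H(u)=\sum_{\alpha=1}^2(\Hess_Nf)_u(\partial_\alpha u,\partial_\alpha u)$. We write $\|L_u\|$ for its norm in $\Y^*$.

\begin{prop}\label{step}
For every $E_0$ there is a constant $C$ with the following property. Given $\eps>0$ and a sweepout $\sigma$ with $\max_tE(\sigma_t)\leq E_0$, there is a sweepout $\tilde\sigma$ homotopic to $\sigma$ such that
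$$\|L_{\tilde\sigma_t}\|^2\leq C\big(E(\sigma_t)-E(\tilde\sigma_t)+\eps\big)\quad\text{for all }t\in\B.$$
\end{prop}

\begin{proof}
By \eqref{L} and the Cauchy--Schwarz inequality, $u\mapsto L_u$ is bounded and Lipschitz from any subset of $\A$ of bounded energy to $\Y^*$. Let $E(u)\leq E_0$, $\|\varphi\|\leq1$ and $u'=\Phi(\varphi,u)$. The remainder $w=u'-u-\sum\varphi_iX_i(u)$ is a smooth function of $(\varphi,u)$ which vanishes to second order at $\varphi=0$. Thus $|w|\leq C|\varphi|^2$ and $|\nabla w|\leq C(|\varphi||\nabla\varphi|+|\varphi|^2|\nabla u|)$. It follows that $\|w\|\leq C\|\varphi\|^2$ and $\|u'-u\|\leq C\|\varphi\|$. So there is $C_1>0$, depending only on $E_0$, $N$ and $M$, such that $\|L_u\|\leq C_1$ and
\begin{equation}\label{taylor}
E(u')\leq E(u)+L_u(\varphi)+C_1\|\varphi\|^2,\qquad\|L_{u'}\|\leq\|L_u\|+C_1\|\varphi\|.
\end{equation}

The function $\ell(t)=\|L_{\sigma_t}\|$ is continuous and vanishes on $\partial\B$. For each $t$, some $\xi$ in the unit ball of $\Y$ satisfies $L_{\sigma_t}(\xi)<-\ell(t)+\eps$, and the same $\xi$ works for nearby parameters. A partition of unity gives a continuous choice $t\mapsto\xi_t$. Set
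$$\varphi_t=\frac{\ell(t)}{2C_1}\,\xi_t,\qquad\tilde\sigma_t=\Phi(\varphi_t,\sigma_t).$$
Then $\Phi(\tau\varphi_t,\sigma_t)$, $0\leq\tau\leq1$, is a homotopy of sweepouts from $\sigma$ to $\tilde\sigma$. By \eqref{taylor},
\[E(\tilde\sigma_t)\leq E(\sigma_t)-\frac{\ell(t)^2}{4C_1}+\eps,\qquad\|L_{\tilde\sigma_t}\|\leq\frac32\,\ell(t).\qedhere\]
\end{proof}

\subsection{Reflection}

Let $\iota(z)=1/\bar z$ and $R(y',y'')=(y',-y'')$. For $u\in\A$, define $\hat u:\Sp\to\R^{2p}$ by
$$\hat u=f\circ u\ \text{ on }\oD,\qquad\hat u=R\circ f\circ u\circ\iota\ \text{ on }\Sp\setminus\D.$$
The two formulas agree on $\partial\D$ by \eqref{split}, so $\hat u\in W^{1,2}(\Sp,\R^{2p})$.

\begin{lem}\label{double}
There are $\Lambda$ and $C$ such that, for all $u\in\A$,
$$\delta(\hat u)\leq C\big(\|L_u\|+E(u)-\Area(u)\big).$$
\end{lem}

\begin{proof}
On $\D$ we have $u=\Pi\circ\hat u$, and $\Pi$ has norm $\sqrt2$. Hence $J(\nabla u)\leq2J(\nabla\hat u)$. Moreover, for some constant $C_2$,
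$$|H(u)|\leq C_2|\nabla\hat u|^2,\qquad|\nabla\hat u|^2\leq C_2|\nabla u|^2.$$
Take $\Lambda=\max(1,4C_2)$. Then $Q(\nabla\hat u)\leq C_2(|\nabla u|^2-2J(\nabla u))$ on $\D$, which gives \eqref{D2} by symmetry.

If $\varphi\in C^\infty(\Sp,\R^{2p})$, then the restriction of $\tilde\varphi=\varphi+R\circ\varphi\circ\iota$ to $\oD$ lies in $\Y$, and $\|\tilde\varphi\|\leq2\|\varphi\|$. By \eqref{L},
$$\int_{\Sp}\nabla\hat u\cdot\nabla\varphi=\int_\D\nabla(f\circ u)\cdot\nabla\tilde\varphi=L_u(\tilde\varphi)-\int_\D\tilde\varphi\cdot H(u).$$
This is at most $2\|L_u\|\|\varphi\|+C_2\int_{\Sp}|\nabla\hat u|^2|\varphi|$ in absolute value, which gives \eqref{D1}.
\end{proof}

\section{Energy identity}

In this section $\Lambda\geq1$ and $q$ are arbitrary, and $\eps_0=1/C_0$, where $C_0$ is the constant in \eqref{key}.

\begin{lem}\label{compact}
Let $v_n\rightharpoonup v$ in $W^{1,2}(\Sp,\R^q)$, with $\delta(v_n)\to0$. Assume that the energy measures $e_n$ converge weakly to a measure $e_\infty$ on $\Sp$. Then every atom of $e_\infty$ has mass at least $\eps_0$. If $Z$ is the finite set of atoms, then $v_n\to v$ in $W^{1,2}_{loc}(\Sp\setminus Z)$.
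\end{lem}

\begin{proof}
It suffices to argue in $\C$, since the same argument applies to $v_n(1/z)$. Write $\nabla v_n=K*\mu_n+G_n$ as in Proposition \ref{basic}. The masses of the $\mu_n$ are bounded, so $|K^\rho*\mu_n|\leq C/\rho$. Thus \eqref{key} gives, uniformly in $A$,
\begin{equation}\label{keyn}
e_n(A)\leq C_0\,e_n(A_\rho)\sup_{y\in A_\rho}e_n(B(y,2\rho))+C\rho^{-2}|A|+o(1).
\end{equation}
Taking $A=B(a,\rho^2)$ with $\rho<1$, we get $e_\infty(\{a\})\leq C_0\,e_\infty(\overline B(a,4\rho))^2+C\rho^2$. Letting $\rho\to0$ gives $e_\infty(\{a\})\leq C_0\,e_\infty(\{a\})^2$, which is the first claim.

For fixed $\rho<\infty$, the maps $K^\rho*\mu_n$ are uniformly bounded and uniformly Lipschitz. Also $\|K_\rho*\mu_n\|_{L^1}\leq C\rho$, and $G_n\to0$ in $L^2$. Hence $\nabla v_n$ is precompact in $L^1_{loc}(\C)$, and so $\nabla v_n\to\nabla v$ in $L^1_{loc}(\C)$.

Let $F\subset\C\setminus Z$ be compact, and let $A_n=\{x\in F\;;\;|\nabla v_n-\nabla v|>1\}$. Then $|A_n|\to0$, and \eqref{keyn} gives
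$$\limsup_{n\to\infty}e_n(A_n)\leq C\sup_{a\in F}e_\infty(\overline B(a,4\rho)).$$
The right side tends to $0$ with $\rho$, because $F$ is compact and contains no atom. Therefore
\[\int_F|\nabla v_n-\nabla v|^2\leq\int_F|\nabla v_n-\nabla v|+2e_n(A_n)+2\int_{A_n}|\nabla v|^2\to0.\qedhere\]
\end{proof}

\begin{lem}\label{subtract}
Under the same assumptions, $\delta(v)=0$ and $\delta(v_n-v)\to0$.
\end{lem}

\begin{proof}
Let $U$ be an open neighborhood of $Z$ and let $\alpha=\|\nabla v\|_{L^2(U)}$, which can be made arbitrarily small. Choose a logarithmic cut-off $\chi\in C_c^\infty(U)$ with $0\leq\chi\leq1$, $\chi=1$ near $Z$ and $\|\nabla\chi\|_{L^2}\leq1$. For every test function $\varphi$, both $\chi\varphi$ and $(1-\chi)\varphi$ have norm at most $2\|\varphi\|$.

By Lemma \ref{compact}, $Q(\nabla v)=0$ almost everywhere, and \eqref{D1} passes to the limit for the test function $(1-\chi)\varphi$. Since $|\int\nabla v\cdot\nabla(\chi\varphi)|\leq2\alpha\|\varphi\|$, we get $\delta(v)\leq2\alpha$. Hence $\delta(v)=0$.

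Now let $w_n=v_n-v$, and write
$$\int\nabla w_n\cdot\nabla\varphi=\int\nabla v_n\cdot\nabla(\chi\varphi)-\int\nabla v\cdot\nabla(\chi\varphi)+\int\nabla w_n\cdot\nabla((1-\chi)\varphi).$$
The last two terms are bounded by $(2\alpha+o(1))\|\varphi\|$, with $o(1)$ independent of $\varphi$. Since $|\nabla v_n|^2\leq|\nabla w_n|^2+2|\nabla v_n||\nabla v|$, the first is bounded by
$$\Lambda\int_U|\nabla v_n|^2|\varphi|+2\delta(v_n)\|\varphi\|\leq\Lambda\int|\nabla w_n|^2|\varphi|+(C\alpha+o(1))\|\varphi\|.$$
Finally, by \eqref{alg},
$$\int Q(\nabla w_n)\leq\int_{\Sp\setminus U}|\nabla w_n|^2+\int_UQ(\nabla v_n)+C\alpha=C\alpha+o(1).$$
Thus $\limsup\delta(w_n)\leq C\alpha$, with $C$ independent of $U$.
\end{proof}

We recall that separated rescalings are asymptotically orthogonal. If $F,F'\in L^2(\C)$, and if $(b_n,\nu_n)$ and $(b_n',\nu_n')$ are separated, then
\begin{equation}\label{orth}
\int_\C\frac1{\nu_n}\Big|F\Big(\frac{x-b_n}{\nu_n}\Big)\Big|\;\frac1{\nu_n'}\Big|F'\Big(\frac{x-b_n'}{\nu_n'}\Big)\Big|\,dx\to0.
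\end{equation}
This is clear for bounded functions with compact support, and follows in general by density.

\begin{theo}\label{decomp}
Let $v_n$ be bounded in $W^{1,2}\cap L^\infty(\Sp,\R^q)$, with $\delta(v_n)\to0$. Along a subsequence, there are pairwise separated sequences $(b_j^n,\nu_j^n)$, $0\leq j\leq l$, with $(b_0^n,\nu_0^n)=(0,1)$, and maps $V_j$ with $\delta(V_j)=0$, nonconstant for $j\geq1$, such that the following holds. With $\psi_j^n=\psi_{b_j^n,\nu_j^n}$, we have $v_n\circ\psi_j^n\to V_j$ in $W^{1,2}_{loc}$ on $\Sp$ minus a finite set, and
$$w_n=v_n-\sum_{j=0}^lV_j\circ(\psi_j^n)^{-1}\quad\text{satisfies}\quad\|\nabla w_n\|_{L^2}\to0.$$
\end{theo}

\begin{proof}
We pass to subsequences freely. Suppose that we have found pairwise separated sequences, indexed by $0\leq j\leq l$, such that $v_n\circ\psi_j^n\rightharpoonup V_j$ in $W^{1,2}(\Sp)$ and $\delta(w_n)\to0$. Lemma \ref{subtract} provides this for $l=0$. The strong convergence and $\delta(V_j)=0$ then follow from Lemmas \ref{compact} and \ref{subtract}. By \eqref{orth}, we have $\nabla(w_n\circ\psi_j^n)\rightharpoonup0$ for each $j\leq l$, and
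\begin{equation}\label{pyth}
\|\nabla v_n\|_{L^2}^2=\sum_{j=0}^l\|\nabla V_j\|_{L^2}^2+\|\nabla w_n\|_{L^2}^2+o(1).
\end{equation}
Let $m=\lim\|\nabla w_n\|_{L^2}^2$. If $m=0$ we are done. Otherwise \eqref{key}, with $A=\C$ and $\rho=\infty$, gives $m\leq C_0m^2$, that is $m\geq\eps_0$.

The function $\nu\mapsto\max_b\int_{B(b,\nu)}|\nabla w_n|^2$ is continuous and increases from $0$ to $\|\nabla w_n\|_{L^2}^2$. So we can choose $\psi^n=\psi_{b^n,\nu^n}$ such that
$$\int_\D|\nabla(w_n\circ\psi^n)|^2=\max_{b\in\C}\int_{B(b,1)}|\nabla(w_n\circ\psi^n)|^2=\frac{\eps_0}2.$$
Let $w$ and $V_{l+1}$ be weak limits of $w_n\circ\psi^n$ and $v_n\circ\psi^n$. By Lemma \ref{compact}, the limit of the energy measures of $w_n\circ\psi^n$ has no atom in $\C$, and the convergence to $w$ is strong on $\D$. Hence $\int_\D|\nabla w|^2=\eps_0/2$.

The sequence $(b^n,\nu^n)$ is separated from each $(b_j^n,\nu_j^n)$. If it were not, a subsequence of $(\psi_j^n)^{-1}\circ\psi^n$ would converge to an invertible affine map, and $\nabla(w_n\circ\psi_j^n)\rightharpoonup0$ would force $\nabla w=0$. It follows from \eqref{orth} that $\nabla V_{l+1}=\nabla w$. So the new remainder $w_n-V_{l+1}\circ(\psi^n)^{-1}$ has the same defect as $w_n\circ\psi^n-w$, and this tends to $0$ by Lemma \ref{subtract}.

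We have passed from $l$ to $l+1$, with $\|\nabla V_{l+1}\|_{L^2}^2\geq\eps_0/2$. By \eqref{pyth}, this can happen only finitely many times.
\end{proof}

\section{Proof of Theorem \ref{main}}

\textit{STEP 1: The sweepouts.} By Proposition \ref{WE}, there are sweepouts $s^n\in\omega$ with $\max_tE(s^n_t)\to W$. Let $\sigma^n$ be obtained from $s^n$ by Proposition \ref{step} with $\eps=1/n$. Then $E(\sigma_t^n)\leq E(s_t^n)+1/n$, so $\max_tE(\sigma^n_t)\to W$. If $u_n=\sigma_{t_n}^n$ and $\Area(u_n)\to W$, then
$$W+o(1)=\Area(u_n)\leq E(u_n)\leq E(s_{t_n}^n)+1/n\leq W+o(1).$$
Therefore
\begin{equation}\label{PS}
E(u_n)\to W,\qquad E(u_n)-\Area(u_n)\to0,\qquad\|L_{u_n}\|\to0.
\end{equation}
By Lemma \ref{double}, Theorem \ref{decomp} applies to $v_n=\hat u_n$.

\medskip
\textit{STEP 2: Sorting the bubbles.} Set $u_\infty=\Pi\circ V_0$ on $\D$. Fix $j\geq1$ and drop it from the notation. We may assume that $\nu^n$ and $d^n=(1-|b^n|)/\nu^n$ converge in $[-\infty,+\infty]$.

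If $\nu^n\to+\infty$ or $d^n\to-\infty$, the disks $(\psi^n)^{-1}(\D)$ have radius tending to $0$ or leave every compact set. Then $\nabla(V\circ(\psi^n)^{-1})\to0$ in $L^2(\D)$, and we discard this term. In the remaining cases, separation from $(0,1)$ forces $\nu^n\to0$.

If $d^n\to+\infty$, the disks $(\psi^n)^{-1}(\D)$ exhaust $\C$. Then $u_n\circ\psi^n$ converges to $\Pi\circ V$, which we take as one of the $\omega_j$. It is nonconstant because $V=f\circ\Pi\circ V$.

If $d^n$ has a finite limit, set $a^n=b^n/|b^n|$, $\lambda^n=\nu^n$ and $\gamma^n=\gamma_{a^n,\lambda^n}$. Moving the center by $O(\nu^n)$ preserves separation. We may assume that $a^n$ converges. Since
$$(\psi^n)^{-1}\big(\phi_{a^n}^{-1}(\lambda^nz)\big)=a^n\Big(d^n-\frac{2z}{i+\lambda^nz}\Big),$$
the maps $g_n=(\psi^n)^{-1}\circ\gamma^n$ converge to a M\"obius transformation $g$. Hence $v_n\circ\gamma^n\to V\circ g$ in $W^{1,2}_{loc}$ away from a finite set, and
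$$\big\|\nabla\big(V\circ(\psi^n)^{-1}-V\circ g\circ(\gamma^n)^{-1}\big)\big\|_{L^2}=\|\nabla(V\circ g_n-V\circ g)\|_{L^2}\to0.$$
We take $\theta=\Pi\circ V\circ g|_\D$ as one of the $\theta_i$. As $\gamma^n$ commutes with $\iota$, the map $v_n\circ\gamma^n$ is the reflected extension of $u_n\circ\gamma^n$. So $V\circ g$ is the reflected extension of $\theta$, and $\theta$ is nonconstant.

This proves (ii). Applying $\Pi$ to the decomposition of Theorem \ref{decomp} and restricting to $\D$ gives (iii). Each bubble concentrates at the limit of its centers, so (iii) and Rellich's theorem give (i). Finally, (iv) follows from (iii), \eqref{orth} and \eqref{PS}.

\medskip
\textit{STEP 3: The limits are minimal.} Let $\theta$ be $u_\infty$ or one of the $\theta_i$. It is the strong limit, away from a finite set $Z$, of maps $u_n\circ\gamma^n$, where $\gamma^n$ is an automorphism of $\D$. By conformal invariance, these maps also satisfy \eqref{PS}. Hence $\theta$ takes values in $N$, has trace in $M$ and is weakly conformal. Moreover $L_\theta(\varphi)=0$ for all $\varphi\in\Y$ vanishing near $Z$.

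The map $f\circ\theta$ is the restriction of a map of defect zero. By Proposition \ref{reg}, it lies in $W^{2,4}(\D)\subset C^{1,1/2}(\oD)$. So \eqref{L} and \eqref{split} yield
$$\Delta(f\circ\theta)=H(\theta)\ \text{ in }\D,\qquad\partial_\nu(f_i\circ\theta)=0\ \ (i\leq p),\quad f_i\circ\theta=0\ \ (i>p)\ \text{ on }\partial\D.$$
Schauder theory for the scalar Neumann and Dirichlet problems now gives $\theta\in C^\infty(\oD)$ by iteration. By the chain rule, $\Delta(f\circ\theta)-H(\theta)$ is the image under $df$ of the tension field of $\theta$. Since $df$ is injective, $\theta$ is harmonic. The Neumann conditions say that $dP_\theta(\partial_\nu\theta)=0$, that is $\partial_\nu\theta\perp T_\theta M$.

For $\omega_j$ we argue in the same way, testing $L_{u_n}$ with $\varphi\circ(\psi_j^n)^{-1}$, where $\varphi\in C_c^\infty(\C\setminus Z,\R^{2p})$. Since $f\circ\omega_j\in W^{2,4}(\Sp)$, the equation holds on all of $\Sp$, and $\omega_j$ is a minimal sphere.

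\medskip
\textit{STEP 4: Positivity of the width.} View a sweepout as a map from the $k$-ball $\B\times\oD$ to $N$ which sends the boundary into $M$. We use the compression criterion \cite[Section 4.1]{H}: such a map represents zero in $\pi_k(N,M)$ if and only if it can be deformed into $M$ through maps of pairs, and the deformation can then be chosen to fix the boundary.

Suppose that $\pi_k(N,M)\neq0$. A nonzero element has a representative which sends $\partial\B\times\oD$ to $m_0$. Applying $T_\eta$ with $\eta>0$ small, we obtain a sweepout which represents the same element. If its class had width zero, Proposition \ref{WE} would give a homotopic sweepout with energy at most $\eps_1$. By Lemma \ref{smooth}(c), the maps $T_\eta$, $0\leq\eta\leq1$, would deform it into a family of constants in $M$. This is a contradiction.

Suppose that $\pi_k(N,M)=0$, and let $\sigma$ be a sweepout. Deform it, with fixed boundary, into a family of continuous maps $\oD\to M$. Then contract these to constants by precomposing with $z\mapsto\tau z$, for $\tau$ going from $1$ to $0$. This homotopy is continuous in $\mathcal C$ and fixes the slices with $t\in\partial\B$. Applying $T_\eta$ with $\eta>0$ small turns it into a homotopy of sweepouts from $T_\eta\sigma$ to a family of constants. Since $T_\eta\sigma$ is homotopic to $\sigma$, the width is zero.\hfill$\diamondsuit$

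\appendix

\section{Regularity of maps with zero defect}

\begin{prop}\label{reg}
If $V\in W^{1,2}(\Sp,\R^q)$ and $\delta(V)=0$, then $V\in W^{2,4}(\Sp,\R^q)$.
\end{prop}

\begin{proof}
By Proposition \ref{basic}, $\nabla V=K*\mu$, where $\mu=\Delta V$ satisfies $|\mu|\leq\Lambda e$. Consider the nonincreasing function
$$I(\rho)=\sup_{x\in\C}\int_\C\frac{de(y)}{\max(|x-y|,\rho)}.$$
We have $e(B(x,\rho))\leq\rho I(\rho)$ and $|K^\rho*\mu|\leq\Lambda I(\rho)$. So \eqref{key} with $A=B(x,\rho)$ gives $e(B(x,\rho))\leq C\rho^2I(\rho)^2$, and therefore
\begin{equation}\label{iter}
I(\rho/2)\leq I(\rho)+\frac2\rho\sup_xe(B(x,\rho))\leq I(\rho)\big(1+C\rho I(\rho)\big).
\end{equation}
Also $\rho I(\rho)\leq\sup_xe(B(x,\sqrt\rho))+\sqrt\rho\,e(\C)$, which tends to $0$ with $\rho$. By \eqref{iter}, it follows that $I(2^{-j-1})\leq\frac32I(2^{-j})$ for large $j$, so $\sum_j2^{-j}I(2^{-j})<\infty$. Using \eqref{iter} again, we see that $I$ is bounded.

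By monotone convergence, $|\nabla V|\leq\Lambda\sup_\rho I(\rho)<\infty$. Hence $\Delta V\in L^\infty(\C)$ and $V\in W^{2,4}_{loc}(\C)$. The same holds for $V(1/z)$.
\end{proof}

\end{document}
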